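\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\point}{\smallskip\noindent$\bullet\quad$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\spec}{{\rm spec}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Normal modes and the wave speed of a spherical shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} On a spherical shell of dimension $n\geq 2$ we consider the Laplacian of the metric defined by a radial wave speed, and we ask whether its eigenvalues determine the speed. The answer is negative. For every $N$ we construct $N$ smooth, pairwise non-isometric radial metrics with the same Neumann spectrum and the same Dirichlet spectrum in every angular order. The same speeds give $N$ models of a planetary mantle with a common density and identical toroidal eigenfrequencies. The proof rests on an identity for the off-diagonal entries of products of $2\times 2$ matrices.

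We also obtain isospectral surfaces of revolution with boundary, and potentials on an interval which are isospectral for all values of Planck's constant. The first Robin eigenvalue tells our shells apart.

\section{Introduction}

This paper is about the inverse spectral problem for a spherically symmetric shell, the standard model for the mantle of the Earth. We begin by fixing the notation and stating the problem. The results are collected in Section \ref{sec:results}.

Let $n\geq 2$ and $0<R<1$, and let $\Omega=\{y\in\R^n: R\leq |y|\leq 1\}$. A {\it wave speed} is a smooth positive function $v(r)$ of $r=|y|\in[R,1]$. It defines the metric $g_v=v^{-2}g_E$, where $g_E$ is the Euclidean metric. We set
$$
x=\log\frac rR\in[0,L],\qquad L=\log\frac 1R,\qquad \varphi(x)=\frac{r}{v(r)},
$$
and we call $\varphi$ the {\it profile} of $v$. In these terms
$$
g_v=\varphi(x)^2\,(dx^2+g_{\mathbb S^{n-1}}).
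$$
The product of $u(x)$ with a spherical harmonic of degree $\ell$ is an eigenfunction of the Laplacian of $g_v$ precisely when
\begin{equation}\label{radial}
-(\varphi^{n-2}u')'+\ell(\ell+n-2)\,\varphi^{n-2}u=\lambda\,\varphi^nu .
\end{equation}
We write $\spec_N(v,\ell)$ for the set of eigenvalues of \eqref{radial} with $u'(0)=u'(L)=0$, and $\spec_D(v,\ell)$ for the set of those with $u(0)=u(L)=0$. All of them are simple. The Neumann spectrum of $(\Omega,g_v)$ is the union of the sets $\spec_N(v,\ell)$, each repeated as many times as the dimension of the space of spherical harmonics of degree $\ell$. The Dirichlet spectrum is obtained in the same way.

\point The integer $\ell$ is the {\it angular order}. Knowing the spectrum in each angular order is at least as strong as knowing the spectrum.

\smallskip

There is one obvious ambiguity. The inversion $y\mapsto Ry/|y|^2$ exchanges the two boundary spheres and acts by $x\mapsto L-x$. We denote by $v^\star$ the speed with profile $\varphi(L-x)$.

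\begin{lemma}\label{isometry}
The metrics $g_v$ and $g_{\tilde v}$ are isometric if and only if $\tilde v=v$ or $\tilde v=v^\star$.
\end{lemma}

Indeed, the inversion is an isometry between $g_v$ and $g_{v^\star}$. For the converse, we can compose with the inversion and assume that the isometry preserves the inner boundary. The distance from the inner boundary is $s=\int_0^x\varphi$, and the level set at distance $s$ has volume $\varphi^{n-1}|\mathbb S^{n-1}|$. Thus the two profiles agree as functions of $s$. Since $dx=ds/\varphi$, they also agree as functions of $x$.

\smallskip

For $n=3$ there is an elastic version of \eqref{radial}. Let the shell be an isotropic solid with density $\rho(r)>0$ and rigidity $\mu(r)>0$, so that its shear speed is $v=\sqrt{\mu/\rho}$. Its {\it toroidal frequencies} of angular order $\ell\geq 1$ are the numbers $\omega\geq0$ for which
\begin{equation}\label{toroidal}
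-\frac{d}{dr}\Big(\mu r^4\frac{du}{dr}\Big)+(\ell-1)(\ell+2)\mu r^2u=\omega^2\rho r^4u,
\qquad \frac{du}{dr}(R)=\frac{du}{dr}(1)=0,
\end{equation}
has a non-zero solution. Here $ru(r)$ is the radial factor of the displacement, and the boundary conditions say that both spheres are free of traction (see \cite[Section 2.2]{HIK}). The problem that we study is the following.

\point {\it Do the Neumann eigenvalues of a shell, or its toroidal frequencies, determine the wave speed up to inversion?}

\smallskip

The closest result that we know is a rigidity theorem of de Hoop, Ilmavirta and Katsnelson \cite{HIK}. It concerns one-parameter families of smooth speeds in dimension $3$ which satisfy the {\it Herglotz condition} $\varphi'>0$, together with two non-degeneracy conditions on the geodesics. It says that such a family is constant if its Neumann spectrum is constant. A corresponding statement holds for the toroidal frequencies.

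\subsection{Preliminary comments}

The problem comes from the study of the free oscillations of the Earth. Gilbert and Backus \cite{GB} found different models which fit the same finite list of observed periods, and it is natural to ask what happens when all the frequencies are known exactly. Hald \cite{Hald} showed that the frequencies of one angular order determine the density in the upper mantle, provided that the speed is known everywhere and the density is known in the lower mantle. Willis \cite{Willis} allowed discontinuities, and showed that two angular orders determine both density and speed in the upper mantle once they are known in the lower mantle. The theorem of \cite{HIK} has been extended to speeds with jumps \cite{IHK} and to the joint recovery of a second coefficient \cite{HIK2}. For closed surfaces of revolution, uniqueness was proved by Br\"uning and Heintze \cite{BH} under mirror symmetry, and by Zelditch \cite{Z} for a class of simple analytic surfaces.

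Each of these theorems assumes something about the unknown profile. Non-uniqueness has been pointed out for a different problem, the recovery of a medium from one Love wave dispersion curve, by Gerver and Kazhdan \cite{GK}. For the full spectrum of a shell we are not aware of an earlier counterexample. Note that a single equation \eqref{radial} has many isospectral deformations. The difficulty is that one function $\varphi$ must serve for all $\ell$ at the same time.

\smallskip

We overcome this by building the shell out of copies of two layers, stacked in different orders. The spectrum is then governed by a product of $2\times2$ transfer matrices, and we look for identities that hold whatever these matrices are. The idea that different words in two matrices can have a common invariant is due to Horowitz \cite{Hor}, and it was applied to lengths of closed geodesics by Randol \cite{Ran}. Their invariant is the trace, which governs periodic boundary conditions. The Dirichlet and Neumann problems are governed by the two off-diagonal entries, so we need an identity of another kind. In our examples the traces are in fact different.

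\section{The results}\label{sec:results}

\subsection{Main result: the spectrum of a shell does not determine the wave speed}

\begin{thm}\label{main}
Let $0<R<1$ and $N\geq 2$. There are smooth wave speeds $v_1,\dots,v_N$ on $[R,1]$ such that, in every dimension $n\geq 2$:
\begin{enumerate}
\item[i)] for all $i,j$ and all $\ell\geq 0$,
$$
\spec_N(v_i,\ell)=\spec_N(v_j,\ell)\qquad\text{and}\qquad \spec_D(v_i,\ell)=\spec_D(v_j,\ell);
$$
\item[ii)] the metrics $g_{v_1},\dots,g_{v_N}$ are pairwise non-isometric.
\end{enumerate}
The speeds can be taken equal to $v_0(r)=r$ near $r=R$ and near $r=1$, and in any given $C^\infty$ neighbourhood of $v_0$.
\end{thm}

Thus uniqueness fails even if one is given the angular order of every eigenvalue, both boundary conditions, and the speed near the boundary. The metric $g_{v_0}$ is the product metric on $[0,L]\times\mathbb S^{n-1}$, and our shells are cylinders carrying a number of identical rings. For $N=2$ nine rings are enough; their positions are listed in Subsection \ref{sub:nine}.

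\smallskip

In dimension $2$ the examples can be realized in Euclidean space.

\begin{cor}\label{surfaces}
For every $N$ there are $N$ smooth surfaces of revolution in $\R^3$, diffeomorphic to an annulus and bounded by the same two circles, which are pairwise non-isometric and are both Dirichlet and Neumann isospectral.
\end{cor}

\subsection{Toroidal oscillations of the mantle}

The same speeds settle the elastic problem, even when one of the two coefficients is known in advance.

\begin{thm}\label{mantle}
Let $v_1,\dots,v_N$ be the speeds constructed for Theorem \ref{main}. The $N$ elastic shells
$$
\rho_i=r^{-5},\qquad \mu_i=r^{-5}v_i^2
$$
have the same toroidal frequencies in every angular order. So do the $N$ elastic shells
$$
\rho_i=r^{-3}v_i^{-2},\qquad \mu_i=r^{-3}.
$$
In both families the shear speeds are $v_1,\dots,v_N$, and no two of them are equal or related by inversion.
\end{thm}

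The shells of the first family have the same density, hence the same mass and moment of inertia. We conclude that uniqueness theorems such as those of \cite{Hald,Willis} cannot be freed from all a priori information on the model, however many angular orders are used.

\subsection{Words with the same off-diagonal entries}

Behind these results there is a purely algebraic fact. A $2\times 2$ matrix will be called {\it balanced} if its two diagonal entries are equal. We write $M\approx M'$ if $M$ and $M'$ have the same upper right entry and the same lower left entry.

By a {\it word} we mean a finite string $X$ in two letters $\alpha,\beta$, without inverses. We denote by $\bar X$ the word read backwards, and by $X(A,B)$ the product obtained by putting the matrix $A$ in place of $\alpha$ and $B$ in place of $\beta$.

\begin{defi}
Two words $X,Y$ of the same length are {\rm equivalent} if $X(A,B)\approx Y(A,B)$ for all balanced $A,B\in\SL(\C)$.
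\end{defi}

We will see that $X$ is always equivalent to $\bar X$. This corresponds to the inversion of the shell. The point is that equivalence classes can be much larger.

\begin{thm}\label{words}
For every $m\geq 0$ there is a set $\mathcal F_m$ of $2^{m+1}$ distinct, pairwise equivalent words of length $3\cdot 9^m$. In each of them exactly one third of the letters are $\beta$.
\end{thm}

The theorem applies to any family of Sturm--Liouville equations built from two symmetric layers. Here is another instance.

\begin{cor}\label{potentials}
For every $N$ there are real potentials $W_1,\dots,W_N\in C_c^\infty((0,L))$, no two of which are equal or mirror images of each other, such that for every $\hbar>0$ the operators $-\hbar^2\frac{d^2}{dx^2}+W_i$ on $[0,L]$ have the same Dirichlet spectrum and the same Neumann spectrum.
\end{cor}

For confining potentials on the whole line, Guillemin and Hezari \cite{GH} studied pairs whose spectra agree up to $O(\hbar^\infty)$ but not exactly, and remarked that no counterexample to exact uniqueness was known. Corollary \ref{potentials} gives one on a bounded interval. We make no claim about the line.

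\subsection{Some spectral data which separate the examples}

Gordon, Herbrich and Webb \cite{GHW} showed that Sunada's method and the torus action method, under natural hypotheses, produce manifolds which are also isospectral for all Robin conditions. Our shells behave differently. For $\kappa>0$, let $\lambda_1(v,\kappa)$ be the first eigenvalue of $(\Omega,g_v)$ with the boundary condition $\partial_\nu u+\kappa u=0$, where $\nu$ is the outer unit normal.

\begin{thm}\label{robin}
For the speeds constructed for Theorem \ref{main}, and for $i\neq j$, one has $\lambda_1(v_i,\kappa)\neq\lambda_1(v_j,\kappa)$ for all but finitely many $\kappa>0$.
\end{thm}

In dimension $2$ it is also easy to see that only one half of the profile can escape detection.

\begin{prop}\label{symmetric}
Let $n=2$. The sets $\spec_N(v,\ell)$, $\ell\geq 1$, determine the function $\varphi(x)^2+\varphi(L-x)^2$.
\end{prop}

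{\bf Some remarks.} Our profiles are not monotone, so they do not satisfy the Herglotz condition, although they are arbitrarily close to the limiting case $\varphi'=0$. Our families are finite, and they do not contradict the theorem of \cite{HIK}. The construction uses both boundary spheres, and it says nothing about the ball. It leaves the following question.

\point {\it Can infinitely many smooth wave speeds on a shell have the same spectrum?}

\smallskip

The rest of the paper is arranged as follows. Theorem \ref{words} is proved in Section \ref{sec:words}. In Section \ref{sec:layers} we pass from words to differential equations, define the speeds and deduce Corollary \ref{potentials}. Section \ref{sec:remarks} contains the proofs of Theorem \ref{robin} and Proposition \ref{symmetric}. In Section \ref{sec:main} we prove Theorem \ref{main}, Corollary \ref{surfaces} and Theorem \ref{mantle}, and we work out the smallest of our examples.

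\section{Proof of Theorem \ref{words}: equivalent words}\label{sec:words}

For a $2\times 2$ matrix we set
$$
M=\mat abcd,\qquad \bar M=\mat dbca .
$$
The bar never denotes complex conjugation. We have $\bar M=JM^tJ$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $\overline{MM'}=\bar M'\bar M$. A matrix is balanced if and only if $\bar M=M$. Hence, for balanced $A,B$ and any word $X$,
\begin{equation}\label{reverse}
\bar X(A,B)=\overline{X(A,B)}\approx X(A,B).
\end{equation}
If $T={\rm diag}(t,t^{-1})$, then
\begin{equation}\label{TMT}
\bar T=T^{-1},\qquad TMT=\mat{t^2a}{b}{c}{t^{-2}d}\approx M .
\end{equation}

\subsection{Two products with the same diagonal}

\begin{lemma}\label{diagonal}
For every $2\times 2$ matrix $G$, the matrices $U=GG\bar G$ and $V=\bar GGG$ have the same diagonal entries.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ be the entries of $G$ and let $e=ad+bc$. Then
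\begin{equation}\label{GGbar}
G\bar G=\mat{e}{2ab}{2cd}{e},\qquad \bar GG=\mat{e}{2bd}{2ac}{e}.
\end{equation}
Both $G\cdot G\bar G$ and $\bar GG\cdot G$ have upper left entry $ae+2bcd$ and lower right entry $de+2abc$.
\end{proof}

\begin{lemma}\label{balance}
Let $U,V\in\SL(\C)$ have the same diagonal entries $a,d$, with $ad\neq 0$. There are a diagonal matrix $T\in\SL(\C)$ and balanced matrices $A',B'\in\SL(\C)$ such that
$$
U=TA'T,\qquad V=TB'T,\qquad \bar U=T^{-1}A'T^{-1},\qquad \bar V=T^{-1}B'T^{-1}.
$$
\end{lemma}

\begin{proof}
Choose $t\in\C$ with $t^4=a/d$ and let $T={\rm diag}(t,t^{-1})$. The matrices $A'=T^{-1}UT^{-1}$ and $B'=T^{-1}VT^{-1}$ have diagonal entries $t^{-2}a$ and $t^2d$, which are equal. This gives the first two identities. The other two follow by applying the bar and using $\bar T=T^{-1}$.
\end{proof}

\subsection{Two substitutions}

Let $\gamma=\alpha\alpha\beta$, so that $\bar\gamma=\beta\alpha\alpha$. Consider the four words
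$$
P=\gamma\gamma\bar\gamma,\qquad Q=\bar\gamma\gamma\gamma,\qquad
\bar P=\gamma\bar\gamma\bar\gamma,\qquad \bar Q=\bar\gamma\bar\gamma\gamma .
$$
They are distinct, they have length $9$, and each contains $\beta$ three times. Given a word $X$, we define two words $X^+$ and $X^-$, nine times as long.

\begin{itemize}
\item To obtain $X^+$, replace $\alpha,\beta$ by $P,Q$ respectively in the odd positions of $X$, and by $\bar P,\bar Q$ in the even positions.
\item To obtain $X^-$, replace $\alpha,\beta$ by $\bar P,\bar Q$ respectively in the odd positions of $X$, and by $P,Q$ in the even positions.
\end{itemize}

\begin{prop}\label{doubling}
If $X$ and $Y$ are equivalent words of odd length, possibly equal, then $X^+,X^-,Y^+,Y^-$ are all equivalent.
\end{prop}

\begin{proof}
Let $A,B\in\SL(\C)$ be balanced, and put $G=AAB$. By \eqref{reverse}, the words $P,Q,\bar P,\bar Q$ take at $(A,B)$ the values
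$$
U=GG\bar G,\qquad V=\bar GGG,\qquad \bar U,\qquad \bar V .
$$
By Lemma \ref{diagonal}, $U$ and $V$ have the same diagonal. Suppose first that its two entries are non-zero, and let $T,A',B'$ be given by Lemma \ref{balance}.

The product $X^+(A,B)$ has one factor for each letter of $X$. The factors in odd position are $TA'T$ or $TB'T$, and those in even position are $T^{-1}A'T^{-1}$ or $T^{-1}B'T^{-1}$. So $T$ and $T^{-1}$ cancel at every junction. The same happens for $X^-$, with $T$ and $T^{-1}$ exchanged. The length of $X$ is odd, hence
$$
X^+(A,B)=T\,X(A',B')\,T,\qquad X^-(A,B)=T^{-1}X(A',B')\,T^{-1}.
$$
The same formulas hold for $Y$. As $A',B'$ are balanced, \eqref{TMT} and the hypothesis give
$$
X^{\pm}(A,B)\approx X(A',B')\approx Y(A',B')\approx Y^{\pm}(A,B),
$$
for all choices of the signs.

It remains to remove the assumption on the diagonal of $U$. The balanced matrices of $\SL(\C)$ form the smooth connected quadric $a^2-bc=1$. The product of the diagonal entries of $U$ is a holomorphic function of $(A,B)$ on the product of two copies of this quadric, and it equals $1$ at $(I,I)$. It is therefore non-zero on a dense set, and the conclusion holds for all $(A,B)$ by continuity.
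\end{proof}

\subsection{Conclusion of the proof}

Define
$$
\mathcal F_0=\{\gamma,\bar\gamma\},\qquad \mathcal F_{m+1}=\{X^+,X^-:X\in\mathcal F_m\}.
$$
The words of $\mathcal F_m$ have the odd length $3\cdot9^m$, and one third of their letters are $\beta$. The two words of $\mathcal F_0$ are equivalent by \eqref{reverse}. By Proposition \ref{doubling} and induction, all the words of $\mathcal F_m$ are equivalent.

Finally, cut $X^\pm$ into consecutive blocks of nine letters. Since $P,Q,\bar P,\bar Q$ are distinct, the first block determines the sign, and each block determines the corresponding letter of $X$. Thus $\mathcal F_{m+1}$ has twice as many elements as $\mathcal F_m$. \qed

\section{The spectrum of a layered medium}\label{sec:layers}

\subsection{Transfer matrices}

Let $p,q,w$ be continuous real functions on a compact interval, with $p,w>0$, and consider
\begin{equation}\label{SL}
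-(pu')'+qu=\lambda wu .
\end{equation}
The {\it transfer matrix} $M(\lambda)$ takes the column vector $(u,pu')^t$ of a solution at the left endpoint to its value at the right endpoint. Its entries $a,b,c,d$ are entire functions of $\lambda$. Its determinant is $1$, because the Wronskian of two solutions is constant. Three further properties will be used.

\begin{itemize}
\item The Dirichlet eigenvalues of \eqref{SL} are the zeros of $b$, and the Neumann eigenvalues are the zeros of $c$. The eigenvalues for the Dirichlet condition on the left and the Neumann condition on the right are the zeros of $d$. All these eigenvalues are simple.
\item If the interval is cut into consecutive pieces with transfer matrices $M_1,\dots,M_k$, then $M=M_k\cdots M_1$.
\item If the coefficients are reflected about the midpoint of the interval, $M$ is replaced by $\bar M$. In particular, symmetric coefficients give a balanced matrix.
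\end{itemize}

To check the last property, note that the reflection exchanges the endpoints and changes the sign of $pu'$. The new transfer matrix is thus $ZM^{-1}Z$ with $Z={\rm diag}(1,-1)$, and this equals $\bar M$.

\subsection{The profile of a word}\label{sub:profile}

Fix $\epsilon>0$ and a non-zero function $\psi\in C_c^\infty((0,1))$ with $\psi\geq0$ and $\psi(1-t)=\psi(t)$, extended by zero to $\R$. For a word $X$ of length $k$, let $S(X)\subset\{1,\dots,k\}$ be the set of positions of the letter $\beta$. We define
\begin{equation}\label{profile}
\varphi_X(x)=1+\epsilon\sum_{j\in S(X)}\psi\Big(\frac{kx}{L}-j+1\Big),\qquad x\in[0,L].
\end{equation}
In other words, we divide $[0,L]$ into $k$ equal slots and put a symmetric bump in those marked $\beta$. The function $\varphi_X$ is smooth and positive, and it equals $1$ near the endpoints. Among words of length $k$ it determines $X$, and $\varphi_X(L-x)=\varphi_{\bar X}(x)$.

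\begin{prop}\label{layered}
Let $\mathsf p,\mathsf q,\mathsf w$ be continuous real functions on $(0,\infty)$, with $\mathsf p,\mathsf w>0$. Let $M_X(\lambda)$ be the transfer matrix of
\begin{equation}\label{SLX}
-(\mathsf p(\varphi_X)u')'+\mathsf q(\varphi_X)u=\lambda\,\mathsf w(\varphi_X)u\qquad\text{on }[0,L].
\end{equation}
If $X$ and $Y$ are equivalent, then $M_X(\lambda)\approx M_Y(\lambda)$ for all $\lambda\in\C$. In particular, the two equations have the same Dirichlet spectrum and the same Neumann spectrum.
\end{prop}

\begin{proof}
Up to translation, the equation is the same in all slots marked $\alpha$, and the same in all slots marked $\beta$. Let $A(\lambda)$ and $B(\lambda)$ be the two transfer matrices. They are the same for $X$ and $Y$, because these words have the same length. They are balanced, because the coefficients are symmetric in each slot. By \eqref{reverse} and the definition of equivalence,
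$$
M_X=\bar X(A,B)\approx X(A,B)\approx Y(A,B)\approx\bar Y(A,B)=M_Y .
$$
So the entries $b(\lambda)$ and $c(\lambda)$ are the same for the two equations.
\end{proof}

\subsection{The choice of the speeds}\label{sub:speeds}

Given $N$, choose $m$ with $2^m\geq N$. The set $\mathcal F_m$ has $2^{m+1}$ elements, and each word has only one reverse. We can therefore pick $X_1,\dots,X_N\in\mathcal F_m$ such that
\begin{equation}\label{distinct}
X_i\neq X_j\quad\text{and}\quad X_i\neq\bar X_j\qquad\text{for } i\neq j .
\end{equation}
We write $\varphi_i=\varphi_{X_i}$, and we let $v_i$ be the speed with this profile:
$$
v_i(r)=\frac{r}{\varphi_i(\log(r/R))}.
$$
These speeds do not depend on $n$. They equal $r$ near the endpoints, and they tend to $v_0(r)=r$ in $C^\infty$ as $\epsilon\to0$.

\begin{proof}[Proof of Corollary \ref{potentials}]
Take $W_i=\varphi_i-1$, and apply Proposition \ref{layered} with $\mathsf p=\hbar^2$, $\mathsf q(\varphi)=\varphi-1$ and $\mathsf w=1$. By \eqref{distinct}, no two of the potentials are equal or mirror images.
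\end{proof}

\section{Some remarks on the examples}\label{sec:remarks}

\subsection{The first Robin eigenvalue}

We use Borg's theorem \cite{Borg} in the following form (see also \cite[Chapter 1]{FY}). A continuous real potential $W$ on $[0,s_0]$ is determined by the two spectra of $-y''+Wy$ with the boundary conditions $y(0)=y(s_0)=0$ and $y(0)=y'(s_0)=0$.

For $X\in\mathcal F_m$, let $M_X$ now denote the transfer matrix of \eqref{radial} with $\varphi=\varphi_X$ and $\ell=0$. Note that $\bar M_X=M_{\bar X}$.

\begin{lemma}\label{borg}
Let $X,Y$ be words of the same length, with the same number of letters $\beta$. If $M_X(\lambda)=M_Y(\lambda)$ for all $\lambda$, then $X=Y$.
\end{lemma}

\begin{proof}
Use the variable $s=\int_0^x\varphi$. It ranges over the same interval $[0,s_0]$ for the two words. With $f=\varphi^{(n-1)/2}$ and $y=fu$, the equation becomes
$$
-\frac{d^2y}{ds^2}+Wy=\lambda y,\qquad W=\frac 1f\,\frac{d^2f}{ds^2}.
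$$
Since $f=1$ near the endpoints, Dirichlet and Neumann conditions are preserved. The two spectra in Borg's theorem are the zero sets of the entries $b$ and $d$, so $W$ is the same for $X$ and $Y$. Now $f$ is the solution of $d^2f/ds^2=Wf$ with initial value $1$ and initial derivative $0$. Hence the two profiles agree as functions of $s$, and therefore as functions of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robin}]
Let $a_i,b_i,c_i,d_i$ be the entries of $M_{X_i}$. By Proposition \ref{layered}, $b_i=b_j$ and $c_i=c_j$. The first Robin eigenvalue is simple with a positive eigenfunction, which must then be radial. Its boundary conditions are $u'(0)=\kappa u(0)$ and $u'(L)=-\kappa u(L)$. So $\lambda_1(v_i,\kappa)$ is a zero of
$$
c_i+\kappa(a_i+d_i)+\kappa^2b_i .
$$
It is strictly increasing in $\kappa$, and it lies between $0$ and the first Dirichlet eigenvalue.

Suppose that $\lambda_1(v_i,\kappa)=\lambda_1(v_j,\kappa)$ for infinitely many $\kappa>0$. Then the entire functions $a_i+d_i$ and $a_j+d_j$ agree on an infinite bounded set, so they are equal. We also have $a_id_i=1+b_ic_i=a_jd_j$. It follows that
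$$
(a_i-a_j)(a_i-d_j)=0
$$
identically, and one of the two factors vanishes identically. In the first case $M_{X_i}=M_{X_j}$, and in the second $M_{X_i}=M_{\bar X_j}$. By Lemma \ref{borg}, both contradict \eqref{distinct}.
\end{proof}

The proof shows that $M_{X_i}(\lambda)$ and $M_{X_j}(\lambda)$ have different traces outside a discrete set of $\lambda$. In particular they are not conjugate for such $\lambda$.

\subsection{The symmetric part of the profile}

\begin{proof}[Proof of Proposition \ref{symmetric}]
For $n=2$, equation \eqref{radial} is $-u''+\ell^2u=\lambda\varphi^2u$. Let $\ell\geq1$, and let $K_\ell$ be the Neumann Green function of $-d^2/dx^2+\ell^2$. The positive operator with continuous kernel $\varphi(x)K_\ell(x,x')\varphi(x')$ has eigenvalues $1/\lambda$, with $\lambda\in\spec_N(v,\ell)$. By Mercer's theorem,
$$
\sum_{\lambda\in\spec_N(v,\ell)}\frac1\lambda=\int_0^LK_\ell(x,x)\varphi(x)^2\,dx
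=\int_0^L\frac{\cosh\ell L+\cosh\ell(2x-L)}{2\ell\sinh\ell L}\,\varphi(x)^2\,dx .
$$
Let $\varphi$ and $\tilde\varphi$ have the same spectra, and put $\delta=\varphi^2-\tilde\varphi^2$. Then
$$
\int_0^L\big(\cosh\ell L+\cosh\ell(2x-L)\big)\,\delta(x)\,dx=0\qquad\text{for all }\ell\geq1 .
$$
Dividing by $\cosh\ell L$ and letting $\ell\to\infty$, we get $\int_0^L\delta=0$ by dominated convergence. Hence $\delta$ is orthogonal to $\cosh\ell(2x-L)$ for all $\ell\geq0$. These functions span the polynomials in $\cosh(2x-L)$, which are dense among the continuous functions symmetric about $L/2$. We conclude that $\delta(x)+\delta(L-x)=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mantle}}\label{sec:main}

Let $v_1,\dots,v_N$ be the speeds of Subsection \ref{sub:speeds}. We have already seen that they satisfy the last sentence of Theorem \ref{main} when $\epsilon$ is small. Two things remain to be checked.

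\begin{itemize}
\item {\bf Step 1.} The spectra agree in every angular order. This uses the equivalence of the words $X_i$.
\item {\bf Step 2.} The metrics are pairwise non-isometric. This uses \eqref{distinct}.
\end{itemize}

\subsection{Proof of Step 1}

Fix $n\geq2$ and $\ell\geq0$. Equation \eqref{radial} for the speed $v_i$ is \eqref{SLX} for the word $X_i$, with
$$
\mathsf p(\varphi)=\varphi^{n-2},\qquad \mathsf q(\varphi)=\ell(\ell+n-2)\varphi^{n-2},\qquad \mathsf w(\varphi)=\varphi^n .
$$
The words $X_i$ are pairwise equivalent by Theorem \ref{words}. By Proposition \ref{layered}, the sets $\spec_N(v_i,\ell)$ and $\spec_D(v_i,\ell)$ do not depend on $i$.

\subsection{Proof of Step 2}

Suppose that $g_{v_i}$ and $g_{v_j}$ are isometric. By Lemma \ref{isometry}, either $\varphi_i=\varphi_j$ or $\varphi_i(x)=\varphi_j(L-x)$ for all $x$. This means that $X_i=X_j$ or $X_i=\bar X_j$, so $i=j$ by \eqref{distinct}. Theorem \ref{main} is proved. \qed

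\subsection{Surfaces of revolution and elastic shells}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Take $n=2$, and $\epsilon$ so small that $|\varphi_i'|<\varphi_i$ for all $i$. The map
$$
(x,\theta)\longmapsto\Big(\varphi_i(x)\cos\theta,\ \varphi_i(x)\sin\theta,\ \int_0^x\sqrt{\varphi_i^2-(\varphi_i')^2}\Big)
$$
is an embedding of $[0,L]\times\mathbb S^1$ in $\R^3$, and it induces the metric $\varphi_i^2(dx^2+d\theta^2)=g_{v_i}$. The boundary circles have radius $1$. Their heights do not depend on $i$, because all the words $X_i$ contain the same number of each letter. The corollary now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mantle}]
Multiply \eqref{toroidal} by $r$ and use $r\,d/dr=d/dx$. The problem becomes
$$
-(\mu r^3u')'+(\ell-1)(\ell+2)\,\mu r^3u=\omega^2\rho r^5u,\qquad u'(0)=u'(L)=0 .
$$
For the first family, $\mu_ir^3=\varphi_i^{-2}$ and $\rho_ir^5=1$. For the second, $\mu_ir^3=1$ and $\rho_ir^5=\varphi_i^2$. In both cases this is the Neumann problem for an equation of the form \eqref{SLX}, and Proposition \ref{layered} applies for each $\ell$. Finally $\mu_i/\rho_i=v_i^2$ in both families, and the last assertion is Step 2.
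\end{proof}

\subsection{A direct proof for two shells}\label{sub:nine}

For $N=2$ the algebra can be checked by hand, without Lemma \ref{balance}. Let
$$
U=\mat abcd,\qquad V=\mat{a}{b'}{c'}{d}
$$
be any two matrices with the same diagonal, and put $e=ad+bc$. Applying \eqref{GGbar} to $U$, we find that $U\bar UV$ and $V\bar UU$ both have
$$
\text{upper right entry }\ eb'+2abd,\qquad\text{lower left entry }\ ec'+2acd .
$$
By Lemma \ref{diagonal} we may take $U=GG\bar G$ and $V=\bar GGG$. Thus, for every matrix $G$,
\begin{equation}\label{nine}
GG\bar G\;G\bar G\bar G\;\bar GGG\ \approx\ \bar GGG\;G\bar G\bar G\;GG\bar G .
\end{equation}
For example, when $G=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ the two sides are
$$
\mat{2824}{1787}{1781}{1127}\qquad\text{and}\qquad\mat{1288}{1787}{1781}{2471}.
$$

Now let $G=AAB$ with $A,B$ balanced. Then \eqref{nine} says that the words $P\bar PQ$ and $Q\bar PP$ of $\mathcal F_1$ are equivalent. They have $27$ letters, and the letter $\beta$ occupies the positions
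$$
S=\{3,6,7,12,13,16,19,24,27\},\qquad S'=\{1,6,9,12,13,16,21,24,25\}.
$$
The mirror image of $S$ is $\{1,4,9,12,15,16,21,22,25\}$, which differs from $S'$. So divide a cylinder into $27$ equal slots, and place nine identical symmetric rings first in the slots $S$ and then in the slots $S'$. The two resulting shells are not isometric, and they have the same Dirichlet and Neumann eigenvalues in every angular order.

\end{document}
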